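\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the sharp trace norm bounds\\
for matrices with zero diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Einollahzadeh proved that a Hermitian matrix $A=[a_{ij}]$ of order $n$ with
zero diagonal has trace norm at least $\tan(\frac{\pi}{2n})\sum_{i,j}|a_{ij}|$,
that the constant improves to $\frac2n$ when $A$ is real, and that both
constants are optimal. We give short proofs of these results. In the Hermitian
case, the original induction and variational analysis are replaced by one
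inequality between two complex numbers, averaged over an arc. In the real case,
the identity $A^+A^-=0$ reduces the proof to a single chain of inequalities.
The arguments also determine all cases of equality.
\end{abstract}

\noindent{\it AMS Classification:} 15A42, 15A60, 05C50

\section{Introduction}

For a Hermitian matrix $A=[a_{ij}]$ with eigenvalues
$\lambda_1,\dots,\lambda_n$, the trace norm (or energy), the spectral norm and
the entry-wise $L^1$-norm are
\[
\norm{A}_1=\sum_i|\lambda_i|,\qquad
\norm{A}_\infty=\max_i|\lambda_i|,\qquad
\norm{A}_{(1)}=\sum_{i,j}|a_{ij}|.
\]
We assume throughout that $n\geq2$.

Haemers \cite{H} conjectured that $\norm{A}_1\geq 2n-2$ when $A$ is the Seidel
matrix of a graph, that is, a symmetric matrix with zeros on the diagonal and
$\pm1$ elsewhere. The conjecture was proved in \cite{AEKN}, and a short proof
appears in \cite{EN}. Einollahzadeh \cite{E} extended it to arbitrary real and
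complex entries in the following two theorems.

\begin{theorem}\label{real}
Every real symmetric $n\times n$ matrix $A$ with zero diagonal satisfies
\[
\norm{A}_1\geq\frac2n\,\norm{A}_{(1)}.
\]
For each $n$, some nonzero matrix attains equality.
\end{theorem}

\begin{theorem}\label{complex}
Every Hermitian $n\times n$ matrix $A$ with zero diagonal satisfies
\[
\norm{A}_1\geq\tan\Big(\frac{\pi}{2n}\Big)\norm{A}_{(1)}.
\]
For each $n$, some nonzero matrix attains equality.
\end{theorem}

The same paper gives their dual forms, which bound the distance from a matrix
to the space $\mathcal D_n$ of real diagonal matrices.

\begin{theorem}\label{dual}
Every Hermitian $n\times n$ matrix $A=[a_{ij}]$ satisfies
\[
\min_{D\in\mathcal D_n}\norm{A-D}_\infty
\leq\cot\Big(\frac{\pi}{2n}\Big)\max_{i\neq j}|a_{ij}|.
\]
For real symmetric $A$, the constant can be replaced by $\frac n2$. Both
constants are optimal for each $n$.
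\end{theorem}

Most of the work in \cite{E} goes into Theorem \ref{complex}. A decomposition
into rank one matrices reduces it to the inequality
\begin{equation}\label{circle}
\sum_{i,j}r_ir_j|\omega_i-\omega_j|
\leq\frac2n\cot\Big(\frac{\pi}{2n}\Big)\Big(\sum_ir_i\Big)^2
\qquad(r_i\geq0,\ |\omega_i|=1),
\end{equation}
whose case of equal weights is due to Fejes T\'oth \cite{FT}. This inequality
is then proved by induction on $n$. One excludes degenerate maximizers, derives
the Lagrange conditions in the weights and in the points, shows that the
weights are equal, and diagonalizes a skew-symmetric matrix to locate the
points \cite[Section~6]{E}.

Our main purpose is a direct proof of Theorem \ref{complex} that needs neither
this reduction nor \eqref{circle}. The Fourier series of $|1-e^{\ii\theta}|$
gives a bound for $|u-v|$ on the unit disc. We average this bound over an arc
of length $\frac\pi n$ and sum it over the entries of the matrix. The original
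proof of Theorem \ref{real} was already short, and the gain there is more
modest: we dispense with the Schur product theorem.

Several ingredients come from \cite{E}: the comparison of the positive and
negative parts of $A$ through their Hadamard product, the scalar inequality
\eqref{scalar}, the extremal examples, and the use of duality. Bounding a sum
over pairs by means of a positive definite auxiliary function is the linear
programming method of Delsarte, applied to energy problems by Yudin \cite{Y}
and by Cohn and Kumar \cite{CK}. The averaging step is a form of the classical
device of smearing point charges and subtracting their self-energy, which goes
back to Onsager \cite{O}.

Section \ref{secpre} fixes the notation. Theorems \ref{real}, \ref{complex} and
\ref{dual} are proved in Sections \ref{secreal}, \ref{secherm} and
\ref{secdual}. The remarks, which include the classification of the equality
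cases, are not used in these proofs.

\section{Notation and preliminaries}\label{secpre}

We write $I_n$ for the identity matrix and $J_n$ for the all-ones matrix. We
use the Schur product theorem \cite[Theorem 7.5.3]{HJ}: the entry-wise product
of positive semi-definite matrices is again positive semi-definite. We also use
the maximum principle: a function that is continuous on the closed unit disc
and subharmonic inside attains its maximum on the boundary, and is constant if
it also attains it inside.

Let $A$ be Hermitian with zero diagonal. The spectral theorem gives positive
semi-definite matrices $A^+$ and $A^-$ with
\[
A=A^+-A^-,\qquad A^+A^-=0,\qquad \norm{A}_1=\tr A^++\tr A^-.
\]
These two matrices have the same diagonal, say $(r_1^2,\dots,r_n^2)$ with
$r_i\geq0$. So each of them is the Gram matrix of vectors of lengths
$r_1,\dots,r_n$. Writing the $i$-th vector as $r_i$ times a unit vector (chosen
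arbitrarily if $r_i=0$), we get
\[
A^+_{ij}=r_ir_ju_{ij},\qquad A^-_{ij}=r_ir_jv_{ij},
\]
where $U=[u_{ij}]$ and $V=[v_{ij}]$ are Gram matrices of unit vectors, taken
real if $A$ is real. Thus $U$ and $V$ are positive semi-definite,
$u_{ii}=v_{ii}=1$, $|u_{ij}|,|v_{ij}|\leq1$, and
\begin{equation}\label{setup}
|a_{ij}|=r_ir_j|u_{ij}-v_{ij}|,\qquad \norm{A}_1=2\sum_ir_i^2.
\end{equation}
This notation is kept in the next two sections.

\section{Real symmetric matrices}\label{secreal}

For $u,v\in[-1,1]$, the identity $(1-uv)^2-(u-v)^2=(1-u^2)(1-v^2)$ shows that
\begin{equation}\label{scalar}
|u-v|\leq1-uv,
\end{equation}
with equality exactly when $|u|=1$ or $|v|=1$.

\begin{proof}[Proof of Theorem \ref{real}]
Let $S=\{i:r_i>0\}$. For $i\in S$, the equation $(A^+A^-)_{ii}=0$ says that
$\sum_{j\in S}r_j^2u_{ij}v_{ij}=0$. Since $|a_{ij}|=|a_{ji}|$ and
$\frac{r_j}{r_i}+\frac{r_i}{r_j}\geq2$, it follows from \eqref{setup} and
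\eqref{scalar} that
\begin{equation}\label{realchain}
\norm{A}_{(1)}
\leq\sum_{i,j\in S}\frac{r_j}{r_i}|a_{ij}|
\leq\sum_{i,j\in S}r_j^2(1-u_{ij}v_{ij})
=|S|\sum_jr_j^2\leq\frac n2\norm{A}_1.
\end{equation}
The matrix $J_n-I_n$ has eigenvalues $n-1,-1,\dots,-1$. Its trace norm is
$2(n-1)$ and its entry-wise norm is $n(n-1)$, so it attains equality.
\end{proof}

\begin{remark}
A nonzero $A$ attains equality if and only if $A^+$ or $A^-$ is a positive
multiple of $\varepsilon\varepsilon^T$ for some $\varepsilon\in\{\pm1\}^n$.
This was suggested, and left unproved, in \cite[Remark~1]{E}.

For such a matrix every step of \eqref{realchain} is an equality. Conversely,
equality in \eqref{realchain} forces all $r_i>0$ and, for every pair $i,j$,
\[
\big(|u_{ij}|=1\text{ or }|v_{ij}|=1\big)
\quad\text{and}\quad
\big(r_i=r_j\text{ or }u_{ij}=v_{ij}\big).
\]
If two equivalence relations together contain all pairs, then one of them does.
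Indeed, if the first has several classes, then the second relates any two
indices from different classes, and hence by transitivity any two indices. The
conditions $|u_{ij}|=1$ and $|v_{ij}|=1$ are equivalence relations, since they
say that two unit vectors are parallel. So $U$ or $V$ has the form
$\varepsilon\varepsilon^T$. After replacing $a_{ij}$ by
$\pm\varepsilon_i\varepsilon_ja_{ij}$, we may assume $U=J_n$. Now apply the
same observation to the relations $r_i=r_j$ and $v_{ij}=1$. As $A\neq0$, all
the $r_i$ are equal.
\end{remark}

\section{Hermitian matrices}\label{secherm}

The complex substitute for \eqref{scalar} involves the function
\[
\phi(z)=\frac4\pi-\sum_{k\geq1}c_k\Re(z^k),
\qquad c_k=\frac{8}{\pi(4k^2-1)}>0.
\]
Since $\sum c_k<\infty$, it is continuous for $|z|\leq1$ and harmonic for
$|z|<1$.

\begin{lemma}\label{disc}
If $u,v\in\mathbb C$ and $|u|,|v|\leq1$, then $|u-v|\leq\phi(u\bar v)$.
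Equality holds when $|u|=|v|=1$.
\end{lemma}

\begin{proof}
On $[0,2\pi]$ we have $|1-e^{\ii\theta}|=2\sin\frac\theta2$, and
\[
\frac1\pi\int_0^{2\pi}2\sin\frac\theta2\,\cos k\theta\,d\theta
=-\frac{8}{\pi(4k^2-1)}\qquad(k\geq0).
\]
So $\phi(e^{\ii\theta})$ is the uniformly convergent Fourier series of the
continuous even function $|1-e^{\ii\theta}|$. This gives equality for
$|u|=|v|=1$.

In each variable separately, $|u-v|-\phi(u\bar v)$ is a convex function minus a
harmonic one, hence subharmonic. Apply the maximum principle first in $u$, with
$|v|=1$ fixed, and then in $v$, with $|u|\leq1$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Put $\delta=\frac{\pi}{2n}$ and $w=e^{\ii(s-t)}$, where $s$ and $t$ are
independent and uniformly distributed on $[0,2\delta]$. For every integer
$m\neq0$, the mean of $w^m$ is
\[
\E w^m=|\E e^{\ii ms}|^2=\Big(\frac{\sin m\delta}{m\delta}\Big)^2\geq0.
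\]
Define
\[
f(z)=\E\,\phi(zw^2)=\frac4\pi-\sum_{k\geq1}b_k\Re(z^k),
\qquad b_k=c_k\,\E w^{2k}\geq0.
\]
For $|u|,|v|\leq1$, Lemma \ref{disc} applied to $uw$ and $v\bar w$ gives
\begin{equation}\label{offdiag}
\frac{\sin^2\delta}{\delta^2}\,|u-v|
=\big|\E(uw-v\bar w)\big|\leq\E|uw-v\bar w|\leq f(u\bar v).
\end{equation}
By the equality case of the lemma, $\phi(w^2)=|w-\bar w|=2\sin|s-t|$, so
\begin{equation}\label{diag}
f(1)=\frac1{\delta^2}\int_0^{2\delta}\!\!\int_0^s\sin(s-t)\,dt\,ds
=\frac2\delta-\frac{\sin2\delta}{\delta^2}.
\end{equation}

The matrices $U$ and $\overline V$ are positive semi-definite, so the Schur
product theorem gives $\sum_{i,j}r_ir_j(u_{ij}\bar v_{ij})^k\geq0$ for all
$k\geq1$. We now use, in turn, \eqref{offdiag} for the terms with $i\neq j$,
this positivity, and the Cauchy--Schwarz inequality:
\begin{equation}\label{chain}
\begin{aligned}
\frac{\sin^2\delta}{\delta^2}\norm{A}_{(1)}+f(1)\sum_ir_i^2
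&\leq\sum_{i,j}r_ir_jf(u_{ij}\bar v_{ij})\\
&\leq\frac4\pi\Big(\sum_ir_i\Big)^2
\leq\frac{4n}{\pi}\sum_ir_i^2=\frac2\delta\sum_ir_i^2.
\end{aligned}
\end{equation}
On substituting \eqref{diag}, the terms with $\frac2\delta$ cancel, and
\eqref{setup} yields
\[
\norm{A}_{(1)}\leq\frac{\sin2\delta}{\sin^2\delta}\sum_ir_i^2
=\cot(\delta)\,\norm{A}_1.
\]
This is the required inequality.

For sharpness, let $\alpha_j=e^{2\pi\ii j/n}$ for $1\leq j\leq n$. The matrix
$A_0=J_n-\alpha\alpha^*$ is Hermitian with zero diagonal. Since $\alpha$ is
orthogonal to the all-ones vector, the nonzero eigenvalues of $A_0$ are $n$ and
$-n$. Hence $\norm{A_0}_1=2n$, while
\[
\norm{A_0}_{(1)}=2n\sum_{k=0}^{n-1}\sin\frac{k\pi}n
=2n\Im\frac{2}{1-e^{\ii\pi/n}}=2n\cot\frac{\pi}{2n}.\qedhere
\]
\end{proof}

\begin{remark}
The chain \eqref{chain} is valid for any $r_i\geq0$ and any Gram matrices $U,V$
of unit vectors, with $\sum_{i,j}r_ir_j|u_{ij}-v_{ij}|$ in place of
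$\norm{A}_{(1)}$. If we apply the Cauchy--Schwarz inequality to the term
$f(1)\sum_ir_i^2$ instead of the last term, we obtain
\[
\sum_{i,j}r_ir_j|u_{ij}-v_{ij}|
\leq\frac2n\cot\Big(\frac{\pi}{2n}\Big)\Big(\sum_ir_i\Big)^2.
\]
This is \cite[Proposition~2]{E}. The choice $u_{ij}=1$,
$v_{ij}=\omega_i\bar\omega_j$ recovers \eqref{circle}.
\end{remark}

\begin{remark}
The matrix $A_0$ is the only nonzero equality case, up to a positive factor and
conjugation by permutation matrices and diagonal unitary matrices.

Indeed, equality in \eqref{chain} forces the $r_i$ to be equal. It also forces
equality in \eqref{offdiag} for each pair $(u,v)=(u_{ij},v_{ij})$ with
$i\neq j$, so that $|u-v|=\phi(u\bar v)$ by continuity at $w=1$. If $|u|<1$,
the maximum principle would give $|z-v|=\phi(z\bar v)$ throughout the disc,
which is impossible because $|z-v|$ is not harmonic. So $|u|=1$, and likewise
$|v|=1$. Thus $U$ and $V$ have rank one, and after a diagonal unitary
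conjugation $U=J_n$ and $V=yy^*$ with $|y_j|=1$. Since $b_k>0$ for $1\leq k<n$,
equality in the second step of \eqref{chain} gives $\sum_jy_j^k=0$ for these
$k$. By Newton's identities, $\prod_j(z-y_j)=z^n-c$ for some $c$, so the $y_j$
are the vertices of a regular $n$-gon.
\end{remark}

\section{The dual version}\label{secdual}

\begin{proof}[Proof of Theorem \ref{dual}]
We work either in the space of Hermitian matrices, with
$K=\cot\frac{\pi}{2n}$, or in the space of real symmetric matrices, with
$K=\frac n2$. In both spaces the trace norm is dual to the spectral norm under
the real inner product $\tr(AB)=\sum_{i,j}a_{ij}\bar b_{ij}$, and
$\mathcal D_n^\perp$ consists of the matrices with zero diagonal. The
Hahn--Banach formula for the distance to a subspace therefore reads
\begin{equation}\label{distance}
\min_{D\in\mathcal D_n}\norm{A-D}_\infty
=\max\big\{\tr(AB):B\in\mathcal D_n^\perp,\ \norm{B}_1\leq1\big\}.
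\end{equation}
For each such $B$, Theorem \ref{complex} or Theorem \ref{real} gives
\[
\tr(AB)\leq\norm{B}_{(1)}\max_{i\neq j}|a_{ij}|\leq K\max_{i\neq j}|a_{ij}|.
\]

For sharpness, let $B$ be $A_0$ or $J_n-I_n$ respectively, scaled so that
$\norm{B}_1=1$. Put $a_{ii}=0$ and $a_{ij}=b_{ij}/|b_{ij}|$ for $i\neq j$. Then
$\max_{i\neq j}|a_{ij}|=1$, and the right-hand side of \eqref{distance} is at
least $\tr(AB)=\norm{B}_{(1)}=K$.
\end{proof}

\end{document}
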